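\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}

\newcommand{\lvec}[1]{\overset{{}_{\leftarrow}}{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\lcp}{\mathsf{lcp}}

\begin{document}

\title{Detecting Patterns with Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Let $p = s_1x_1s_2\cdots s_{r-1}x_{r-1}s_r$, where $r$ is a constant, the $s_j$ are terminal strings, and each $x_j$ is one of $k$ variables or its reversal. We construct a compact representation of all instances of $p$ in a text of length $n$ in $O(n^{d}\log^k n)$ time, where $d$ counts the bipartite components of certain graphs defined by $x_1\cdots x_{r-1}$. For such representations, the exponent $d$ is optimal for every sequence $x_1\cdots x_{r-1}$. For every $k$, it equals $1$ for almost all patterns. We also show that every two-variable pattern of this form can be detected in near-linear time.
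\end{abstract}

\section{Introduction}

A \emph{pattern} describes a set of strings by means of \emph{terminal letters}, which stand for themselves, and \emph{variables}, which stand for unknown strings. We study patterns $p = s_1x_1\cdots s_{r-1}x_{r-1}s_r$ in which every $s_j$ is a string over a terminal alphabet $\Sigma$ and every $x_j$ is a variable $x$ from a $k$-element set $X$ or its reversal $\lvec{x}$. We call $x_1\cdots x_{r-1}$ the \emph{skeleton} of $p$. An \emph{instance} of $p$ in a text $t$ is given by a substitution of non-empty strings for the variables and an occurrence of the resulting string in $t$. It is identified by the vector $\xi$ consisting of its starting position and the lengths $\xi_x$ of the substitutions.

For example, the pattern $xayy\lvec{x}$ has the instance $ab\,a\,c\,c\,ba$ at position $2$ of the text $cabaccba$, with $\xi_x=2$ and $\xi_y=1$.

Matching patterns is NP-complete~\cite{Angluin}, and W[1]-hard with the length of the pattern as the parameter~\cite{FSV}. Trying all vectors $\xi$ takes about $n^{k+1}$ steps on a text of length $n$; see~\cite{Neraud97} for early work on improving the general algorithm. Most known efficient algorithms require that the variables are not too interleaved: the pattern is non-cross, or has few repeated variables, or has small treewidth~\cite{FMMS,RS,MS}. For one variable, Kosolobov, Manea, and Nowotka~\cite{KMN} compute a compact representation of all instances in $O(rn)$ time. For two variables and no terminals, N\'eraud detects an instance in $O(n^2\log^2 n)$ time~\cite{Neraud95} and tests whether the whole text is an instance in $O(n\log^2 n)$ time~\cite{Neraud94}. We know of no earlier subquadratic detection algorithm that covers all two-variable patterns.

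We consider the problem of~\cite{KMN} for any number of variables. Throughout, $r$ is a constant, while the strings $s_j$ belong to the input and may be long. The arithmetic progressions used in~\cite{KMN} to encode instances have a natural analogue in higher dimension. A \emph{piece} is a system of $O(1)$ linear equations and inequalities with $O(\log n)$-bit integer coefficients, whose integer unknowns are $\xi$ and $O(1)$ auxiliary unknowns determined by $\xi$. It represents the vectors $\xi$ that extend to a solution. (Congruences are expressed with auxiliary unknowns.)

\begin{problem}\label{main_pb}
Given a text $t$ of length $n$ and a pattern $p$, partition the set of all instances of $p$ in $t$ into pieces.
\end{problem}

We work in the word RAM model, over an integer alphabet of size $n^{O(1)}$. We solve Problem~\ref{main_pb} deterministically in $O(n^{d(p)}\log^k n)$ time, for a number $d(p)$ that is read off the skeleton, and we prove that this exponent cannot be lowered for any skeleton. Informally, $d(p)$ is the number of ways in which the borders between the variables can slide independently. For every $k$, all but an exponentially small (in $r$) fraction of the skeletons have $d(p)=1$. So the instances of almost every pattern can be detected, counted, and prepared for listing in near-linear time, however many variables it has.

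If a single instance is wanted, the exponent can be reduced further. In particular, we detect every two-variable pattern, with terminals and reversals, in near-linear time. With five variables, detection is as hard as finding a triangle in a graph. We leave the cases of three and four variables open. Our hidden constants grow superpolynomially with $r$, and for $k=1$ the bound of~\cite{KMN} is better than ours.

We take from~\cite{KMN} the idea of guessing lengths up to a constant factor and aligning the occurrences of a variable by a periodic or non-periodic anchor substring. The graphs that define $d(p)$ are the adjacency graphs of pattern avoidance theory~\cite{BMT}, extended to reversals. The new ingredients are the link between these graphs and the number of instances, and a way of folding periodic regions that handles any number of interacting periods.

\section{Preliminaries}\label{SectPrelim}

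We write $[i..j)$ for $\{i,\ldots,j-1\}$ and $w[i..j)$ for the corresponding \emph{fragment} of a string $w$. A \emph{run} is a fragment whose minimal period $\pi$ is at most half of its length and which cannot be extended in either direction with period $\pi$. We identify a run with its interval of positions. By its period we always mean the minimal one, and its \emph{exponent} is its length divided by its period.

\begin{lemma}[see~\cite{CR}]\label{Periodicity}
In a run of period $\pi$, every fragment of length at least $2\pi$ has minimal period $\pi$, and two fragments of the same length $\ge\pi$ are equal iff their starting positions are congruent modulo $\pi$. Distinct runs of periods $\pi$ and $\pi'$ share fewer than $\pi+\pi'$ positions.
\end{lemma}

We may assume that $|s_1\cdots s_r|\le n$. To handle both reading directions at once, we use a symmetric string $T$. Write $t\#s_1\#\cdots\#s_r$ at the positions $1,2,\ldots$, where $\#$ is a new letter, put $\#$ at all other non-negative positions, and let $T[-1-i]=T[i]$. A \emph{cut at position $f$} lies between $T[f-1]$ and $T[f]$. Reading from it to the right gives $T[f]T[f+1]\cdots$, and reading to the left gives $T[-f]T[-f+1]\cdots$. The \emph{mirror image} of $[i..j)$ is $[-j..-i)$. Only positions of absolute value $O(n)$ are needed, so we truncate $T$ symmetrically to length $O(n)$.

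\begin{lemma}[see~\cite{KRRW}]\label{Queries}
After $O(n)$ time preprocessing of $T$, each of the following takes $O(1)$ time:
\begin{itemize}
\item computing the length of the longest common prefix of two fragments (an $\lcp$ query);
\item finding the occurrences of a fragment $v$ in a fragment of length $O(|v|)$, as $O(1)$ arithmetic progressions;
\item deciding whether a fragment $v$ has a period $\le|v|/2$ and, if so, finding its minimal period and the run that extends it.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{Lenstra,Barvinok}]\label{ILP}
In fixed dimension, one can find an integer point of a rational polytope (or learn that there is none), and count its integer points, in time polynomial in the size of its description.
\end{lemma}

Thus, the vectors in a piece can be counted in $\log^{O(1)}n$ time. Binary search for the lexicographically next solution lists them with $\log^{O(1)}n$ delay.

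\paragraph{The exponents $d(p)$ and $e(p)$.}
Every variable has two \emph{ends}, its \emph{head} and its \emph{tail}. An occurrence of $x$ has the head on the left and the tail on the right, and an occurrence of $\lvec{x}$ has them the other way round. Let $\emptyset\ne U\subseteq X$. The occurrences of the variables of $U$ split $p$ into possibly empty \emph{gaps}, including one before the first occurrence and one after the last. The vertices of the graph $G_U$ are the ends of the variables of $U$. Every inner gap gives an edge, possibly a loop, between the two ends that face it. Each gap \emph{belongs} to the component containing the end or ends that face it.

Let $d_U$ be the number of bipartite components of $G_U$; an isolated vertex is bipartite and a loop is not. Let $e_U$ be the number of bipartite components having a gap that contains a variable. Put $d_\emptyset=e_\emptyset=1$ and
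\[
 d(p)=\max_{U\subseteq X}d_U,\qquad e(p)=\max_{U\subseteq X}e_U .
\]
For instance, $d(xyyx)=1$, while $d(xyxy)=2$ and $e(xyxy)=1$.

If the skeleton contains $xx$ or $\lvec{x}\lvec{x}$ for every $x\in X$, then every $G_U$ is connected, so $d(p)=1$. By looking at disjoint pairs of consecutive positions, we see that this sufficient condition fails for a fraction of at most $k(1-\frac1{2k^2})^{\lfloor (r-1)/2\rfloor}$ of all skeletons.

\paragraph{General strategy.}
We guess the length of each variable up to a factor of $2$ and locate the borders between the parts of an instance with increasing precision $\delta$. When $\delta$ becomes small compared to the length of a variable, an anchor substring turns the equality of its occurrences into linear constraints (Section~\ref{SectAnchor}). Let $U$ be the set of variables treated so far. If their anchors are not periodic, then all borders in one component of $G_U$ move together, and an odd cycle stops them from moving. Hence, improving the precision from $\delta$ to $\delta'$ creates only $O((\delta/\delta')^{d_U})$ cases.

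A periodic anchor fixes the distances between occurrences only modulo its period, so the borders have many more possible positions. But a border lying deep inside a run can be moved by a multiple of the period without changing the text around it. We move such a border to a standard place and keep the multiple as an unknown of the piece. This restores the above count (Section~\ref{SectAll}) and gives our main result.

\begin{theorem}\label{MainResult}
Problem~\ref{main_pb} can be solved in $O(n^{d(p)}\log^k n)$ time. Consequently, in $n^{d(p)}\log^{O(1)}n$ time one can count the instances, and then list them with $\log^{O(1)}n$ delay.
\end{theorem}

The matching lower bound is proved in the Appendix, as is the hardness of five-variable patterns.

\begin{theorem}\label{Optimal}
For every skeleton, there are a pattern $p$ with this skeleton and arbitrarily long binary texts for which every solution of Problem~\ref{main_pb} has at least $n^{d(p)-o(1)}$ pieces.
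\end{theorem}

In Section~\ref{SectOne} we adapt the algorithm to detection.

\begin{theorem}\label{Detect}
One can decide whether $p$ has an instance in $t$ in $n^{e(p)}\log^{O(1)}n$ time. If $p$ has two variables, then $n\log^{O(1)}n$ time suffices.
\end{theorem}

\section{Anchor Substrings}\label{SectAnchor}

We first show how to compare fragments whose positions are known approximately.

\begin{lemma}\label{Anchor}
Let $\delta\ge1$ and $g_1,\ldots,g_m$ be integers, where $m=O(1)$. Consider the integer vectors $(\varphi_1,\ldots,\varphi_m,\ell)$ such that $\varphi_j\in[g_j..g_j+\delta)$, $\ell\ge8\delta$, and all fragments $T[\varphi_j..\varphi_j+\ell)$ are equal. In $O(1)$ time we can partition these vectors into the solution sets of $O(1)$ systems of $O(1)$ linear constraints, each system being of one of two kinds:
\begin{itemize}
\item a \emph{rigid} system fixes all differences $\varphi_j-\varphi_1$;
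\item a \emph{periodic} system specifies runs $\rho_j\supseteq[\varphi_j..\varphi_j+\ell)$ of a common period $\pi\le\delta$ and fixes all differences $\varphi_j-\varphi_1$ modulo $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\tau_j=\varphi_j-\varphi_1$. The anchor $v=T[g_1+\delta..g_1+5\delta)$ always lies inside the first fragment. For given $\tau_1,\ldots,\tau_m$, the fragments are equal iff the first one lies in the maximal interval around $g_1+\delta$ on which $T[i]=T[i+\tau_j]$ for all $j$. We find this interval by $\lcp$ queries. So each choice of the $\tau_j$ gives a rigid system.

If the fragments are equal, then $v$ has a copy starting at $g_1+\delta+\tau_j$. This position is strictly between $g_j$ and $g_j+2\delta$, so the copy covers $v_j=T[g_j+2\delta..g_j+4\delta)$.

\emph{The case when $v$ has no period $\le\delta$.}
Distinct occurrences of $v$ start more than $\delta$ apart. Hence each $\tau_j$ has at most two possible values, which Lemma~\ref{Queries} finds.

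\emph{The case when $v$ has minimal period $\pi\le\delta$.}
Each $v_j$ must have minimal period $\pi$. Let $\rho_j$ be the run extending $v_j$; it contains the $j$th copy of $v$. We distinguish three subcases by inequalities on $\varphi_1$ and $\ell$.

If the first fragment starts before $\rho_1$, then it contains the letter that breaks the period, and so do its copies. Thus $\tau_j$ is the difference between the starting positions of $\rho_j$ and $\rho_1$. If it starts inside $\rho_1$ and ends after $\rho_1$, then $\tau_j$ is likewise the difference between their ending positions.

Otherwise it lies inside $\rho_1$. Then the fragments are equal iff each lies in its run $\rho_j$ and their first $\pi$ letters agree. Search for the length-$\pi$ prefix of $v_1$ in the first $2\pi$ letters of $v_j$. If it does not occur, there are no solutions. If it occurs at position $g_1+2\delta+\theta_j$ of $T$, then, by Lemma~\ref{Periodicity}, the first $\pi$ letters agree iff $\tau_j\equiv\theta_j\pmod\pi$. This gives a periodic system.\qed
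\end{proof}

\section{Finding All Instances}\label{SectAll}

\paragraph{Items, cuts, and ports.}
The \emph{symbols} are the variables and the non-empty strings $s_j$, each index $j$ giving its own symbol. We write $\xi_z$ for the length of a symbol $z$. The \emph{items} are the occurrences of the symbols in $p$ together with one \emph{extra item} for each non-empty $s_j$, namely its copy written in $T$ after $t$. Every item has a left and a right \emph{cut}, and consecutive items of $p$ share a cut. The position $a_c$ of a cut $c$ is an affine function of $\xi$, which is constant for extra items.

Terminal symbols have heads and tails too. Every item has a \emph{port} of sign $+1$ at its left cut and a port of sign $-1$ at its right cut. A port belongs to the end of the symbol that lies on that side of the item. A port of sign $\sigma$ at a cut $c$ \emph{reads} the string $T[\sigma a_c]T[\sigma a_c+1]\cdots$, that is, it reads into its item. A symbol $z$ is \emph{consistent} if the ports of its head all read the same first $\xi_z$ letters. The same is then true of the ports of its tail. A vector $\xi$ with positive lengths is an instance iff all cuts of $p$ lie in $[1..n+2)$ and all symbols are consistent.

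For each symbol $z$, fix a power of two $\lambda_z$ with $\lambda_z\le\xi_z<2\lambda_z$. There are $O(\log^k n)$ choices, since the terminal lengths are known. We process each choice in $O(n^{d(p)})$ time.

\paragraph{States.}
A \emph{state} has a \emph{scale} $\delta\ge1$, which is a power of two. A symbol $z$, and each of its items, is \emph{active} if $\lambda_z\ge8\delta$. The state stores a piece $\Phi$ and, for every cut $c$, an integer $g_c$ and an affine function $f_c$ of the unknowns of $\Phi$, called the \emph{folded position} of $c$. For a port $P$ of sign $\sigma$ at $c$, put $\varphi_P=\sigma f_c$. The following hold for every solution of $\Phi$.
\begin{enumerate}
\item[(I1)] $f_c\in[g_c..g_c+\delta)$ for every cut $c$.
\item[(I2)] $T[f_c-16\delta..f_c+16\delta)=T[a_c-16\delta..a_c+16\delta)$ for every cut $c$.
\item[(I3)] The two cuts of an inactive item have the same value of $f_c-a_c$. The cuts of extra items have $f_c=a_c$.
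\item[(I4)] All active symbols are consistent.
\item[(I5)] Each end of an active symbol is labeled \emph{rigid} or \emph{periodic}. For a rigid end, the differences $\varphi_P-\varphi_Q$ between its ports are known constants. A periodic end has a known period $\pi\le\delta/2$, and for each of its ports $P$ we know a run $\rho_P\supseteq[\varphi_P..\varphi_P+8\delta)$ of period $\pi$.
\end{enumerate}

The initial scale $\delta_0$ is the least power of two greater than $n$, so no symbol is active. We put $f_c=a_c$, and $\Phi$ says that the lengths are in the chosen ranges and the cuts of $p$ are in $[1..n+2)$.

To \emph{branch} is to make several copies of a state and add mutually exclusive constraints to them, so that every instance satisfying $\Phi$ survives in one copy. If the text contradicts a property that we have shown to hold for all solutions, the copy has no solutions and is dropped.

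A \emph{cluster} is a maximal set of cuts connected by inactive items. At most two ports of active items are \emph{adjacent} to a cluster: one of sign $-1$ at its first cut and one of sign $+1$ at its last cut. Let $H$ be the graph on the ends of the active symbols in which every cluster with two adjacent ports joins their ends. A cluster belongs to the component containing the ends of its adjacent ports. A component is \emph{free} if it is bipartite and consists only of rigid ends of variables. If no symbol is active, we count the single cluster of $p$ as one free component.

Let $U$ be the set of active variables. No cluster of a free component is adjacent to an active terminal, so its clusters are whole gaps, and it is a component of $G_U$. Therefore there are at most $d_U\le d(p)$ free components.

\paragraph{The next scale.}
Consider a state of scale $\delta>1$. Let $\delta'\ge1$ be the least power of two that is at least $\lambda_z/8$ for all inactive $z$ and at least the period of every periodic end. Then $\delta'\le\delta/2$. Every inactive item is shorter than $16\delta'$, so, by (I3), the folded positions within a cluster differ by $O(\delta')$. A cluster is \emph{located} if we know an interval of length $O(\delta')$ that contains these positions for all solutions. The clusters of extra items are always located.

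\begin{lemma}\label{Fold}
In $O(1)$ time we can branch into $O(1)$ cases, change folded positions, and relabel some rigid ends as periodic, so that every cluster adjacent to a periodic end is located. Afterwards, (I2)--(I5) hold for the same active symbols with $\delta'$ in place of $\delta$, except that the periods are only bounded by $\delta'$. No new period appears, and the free components are not affected.
\end{lemma}
\begin{proof}
We process the clusters one at a time, and some of them will be \emph{moved}. Besides the stated form of (I2)--(I5), we maintain that no moved cluster is adjacent to a rigid end. The unmoved clusters still satisfy (I1) and (I2) at the old scale $\delta$.

Take an unprocessed cluster $C$ of $p$ adjacent to a port $P$ of a periodic end, and let $\pi\le\delta'$ be its period. Let $\rho=[L..R)$ be $\rho_P$ if the sign of $P$ is $+1$, and its mirror image otherwise. The folded position of the cut of $P$ is between $L$ and $R$. Let $f'$ and $f''$ be the folded positions of the first and the last cut of $C$. We branch into three cases:
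\begin{enumerate}
\item[(a)] $f'<L+16\delta'$;
\item[(b)] $f'\ge L+16\delta'$ and $f''>R-16\delta'$;
\item[(c)] $f'\ge L+16\delta'$ and $f''\le R-16\delta'$.
\end{enumerate}
In (a) and (b), the cluster is within $O(\delta')$ of $L$ or $R$, so it is located. Consider (c).

Suppose that another port $Q$ is adjacent to $C$. Let $\rho'=[L'..R')$ be $\rho$ or its mirror image, according to the sign of $Q$. Then $[\varphi_Q..\varphi_Q+16\delta')\subseteq\rho'$. If the end of $Q$ is rigid, we relabel it as follows. By (I1), $\varphi_Q\in[g..g+\delta)$ for a known $g$. The constant $h=\min\{R',g+8\delta\}$ satisfies
\[
 \varphi_Q+8\delta'\le h\le\varphi_Q+8\delta .
\]
Let $Q'$ be any port of the same end, so that $\varphi_{Q'}=\varphi_Q+\tau$ for a known $\tau$. The clusters of $Q$ and $Q'$ are unmoved, so (I2) and (I4) give
\[
 T[\varphi_{Q'}..h+\tau)=T[\varphi_Q..h).
\]
This string has minimal period $\pi$. Hence the run extending the known fragment $T[h+\tau-2\pi..h+\tau)$ has period $\pi$ and contains $[\varphi_{Q'}..\varphi_{Q'}+8\delta')$. We take it as $\rho_{Q'}$ and label the end periodic.

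Now all ports adjacent to $C$ belong to periodic ends. Moreover, $\rho_Q=\rho'$ by Lemma~\ref{Periodicity}, since these runs share $8\delta'$ positions. We add to $\Phi$ an unknown $q$, determined by
\[
 L+16\delta'\le f'-\pi q<L+16\delta'+\pi ,
\]
and move $C$ by replacing $f_c$ with $f_c-\pi q$ for all $c\in C$. As $q\ge0$, the windows of radius $16\delta'$ around the old and the new positions all lie in $\rho$. So (I2) and (I5) are preserved. Clearly, (I3) and (I4) are preserved too, and $C$ is located.

We repeat this while possible. Each cluster is processed at most once. All changes take place in components that contain a periodic end.\qed
\end{proof}

\begin{lemma}\label{Step}
Let a state of scale $\delta>1$ have $b$ free components. In $O((\delta/\delta')^b)$ time we can branch it into $O((\delta/\delta')^b)$ states of scale $\delta'$, adding $O(1)$ constraints and unknowns to each.
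\end{lemma}
\begin{proof}
We apply Lemma~\ref{Fold} and continue in three steps.

\emph{Locating the cuts.}
If one cluster adjacent to a rigid end is located, then so are all clusters adjacent to that end. The clusters adjacent to periodic ends are located. Every end of a terminal is adjacent to a cluster of an extra item. Hence all clusters are located in any component that contains a periodic end or an end of a terminal.

In the remaining components, put $u_\alpha=\varphi_P$ for one port $P$ of each end $\alpha$. The two ports adjacent to a cluster have opposite signs, so each edge $\alpha\beta$ gives
\[
 u_\alpha+u_\beta=\text{a known constant}+O(\delta').
\]
The alternating sum of these relations along an odd cycle determines some $2u_\alpha$ up to $O(\delta')$, and then the whole component is located. Only the free components remain, and their clusters are unmoved. In each of them, we choose a cut and branch over the $\delta/\delta'$ subintervals of length $\delta'$ of its interval in (I1). Now all clusters are located. Branching into $O(1)$ further cases establishes (I1) at scale $\delta'$.

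\emph{Activating symbols.}
Let $\lambda_z=8\delta'$. Then $8\delta'\le\xi_z<16\delta'$, so, by (I2), $z$ is consistent iff the fragments $T[\varphi_P..\varphi_P+\xi_z)$ are equal for all ports $P$ of its head. We branch over the systems given by Lemma~\ref{Anchor}. By (I3), the other port $Q$ of the item of $P$ has $\varphi_Q=-(\varphi_P+\xi_z)$. Thus a rigid system makes both ends of $z$ rigid. A periodic system makes both ends periodic, with the mirrored runs serving for the tail. We do this for all such $z$, which establishes (I4).

\emph{Removing long periods.}
Consider a periodic end with period $\pi>\delta'/2$. By (I2) and (I4), the fragments $T[\varphi_P..\varphi_P+8\delta')$ of its ports are equal. We apply Lemma~\ref{Anchor} to them with $\ell=8\delta'$. Their minimal period is $\pi$, so every resulting system that has solutions fixes the differences between the ports at least modulo $\pi$. By (I1), each difference ranges over fewer than $2\delta'<4\pi$ consecutive integers. We branch over its at most four values and label the end rigid. This establishes (I5).\qed
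\end{proof}

\begin{proof}[of Theorem~\ref{MainResult}]
Starting from the initial state, apply Lemma~\ref{Step} until the scale is $1$. Along a branch the scales strictly decrease. Each of them, other than $\delta_0$ and $1$, is either $\lambda_z/8$ for a symbol $z$ or a period rounded up to a power of two. A new period appears only when a symbol is activated. So the tree of states has depth $O(1)$, and all its systems are pieces.

Give a state of scale $\delta$ the weight $\delta^{d(p)}$. By Lemma~\ref{Step}, the children of a state have a total weight within a constant factor of its own. Hence the total weight of the tree is $O(n^{d(p)})$, and this bounds its size and the time to build it.

At scale $1$, we have $f_c=g_c$ for all $c$. Every inactive symbol is shorter than $8$, and (I3) fixes its length. By (I2), its consistency does not depend on the solution and can be tested at the positions $g_c$ in $O(1)$ time. We output $\Phi$ if all these tests succeed. By (I4), all solutions of an output piece are instances. By the definition of branching, every instance is in exactly one output piece. Summing over the choices of the $\lambda_z$ gives the time bound. Lemma~\ref{ILP} lets us discard the empty pieces and count or list the instances in the others.\qed
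\end{proof}

The proof also yields a counterpart, for arbitrary patterns, of the $O(n\log n)$ bound on the occurrences of primitively rooted squares~\cite{Crochemore}.

\begin{corollary}\label{PowerFree}
If all runs of $t$ have exponent $O(1)$, then $p$ has $O(n^{d(p)}\log^k n)$ instances in $t$.
\end{corollary}
\begin{proof}
In an output piece, every $a_c$ is a constant plus $O(1)$ terms $\pi q$ from Lemma~\ref{Fold}. Each $q$ is between $0$ and the exponent of a run of $t$. So the piece has $O(1)$ solutions.\qed
\end{proof}

\section{Detecting One Instance}\label{SectOne}

If the clusters of a free component contain no variable, then it can slide without affecting the rest of the instance. For detection, we only need to know that it has a suitable position.

\begin{lemma}\label{Freeze}
One can decide whether $p$ has an instance in $t$ in $n^{e(p)}\log^{O(1)}n$ time.
\end{lemma}
\begin{proof}
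We modify the algorithm of Section~\ref{SectAll}. Suppose that a state of scale $\delta$ has a free component $K$ whose clusters contain no variable item. Color its ends properly with $\pm1$. For a cut $c$ in a cluster of $K$, let $\varepsilon_c$ be the sign of a port adjacent to this cluster times the color of the end of that port. The two ports of a cluster give the same value. The lengths inside these clusters are constants and the ends are rigid. So, following a spanning tree of $K$, we find constants $b_c$ such that every solution satisfies
\[
 f_c=b_c+\varepsilon_cu\quad\text{for all cuts $c$ of $K$},
\]
for some integer $u$. By (I1), $u$ lies in a known interval of length $\delta$.

Call a value $u$ in this interval \emph{good} if, when the cuts are placed at $b_c+\varepsilon_cu$, the terminals inside the clusters of $K$ occur at their places and, for each end in $K$, all its ports read the same first $\delta$ letters, none of which is $\#$. We test all values in $O(\delta)$ time. By (I2), every instance gives a good value, so we drop the state if there is none. Otherwise we \emph{freeze} $K$: from now on we ignore its ends, its cuts, and the terminals inside its clusters. This is possible because the steps performed for the other components never refer to them. At scale $1$, we test the inactive symbols that are not ignored, and accept if they are consistent and $\Phi$ has a solution.

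If there is an instance, then some branch accepts. Conversely, take a solution at an accepting leaf. All its symbols are consistent, except possibly the ignored terminals. For each component $K$, frozen at a scale $\delta_K$, let $u$ be the value given by this solution and let $u^*$ be a good value. Add $\varepsilon_c(u^*-u)$ to $a_c$ for all cuts $c$ of $K$. We claim that the result is an instance.

Each cut of $K$ moves by less than $\delta_K$. The ignored terminals of $K$ are shorter than $8\delta_K$, so they are now in place by (I2). The other terminals do not move. All ports of one end move equally far into, or out of, their items, so the items of a variable $x$ still have a common length. This length is positive, since $\delta_K\le\xi_x/8$ whenever $K$ contains an end of $x$. The letters that were already inside these items agree. The fewer than $\delta_K$ letters gained at an end agree by (I2) and the choice of $u^*$. No $\#$ is gained, so the result still lies in $t$. This proves the claim.

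Every free component that is not frozen has a gap containing a variable. So Lemma~\ref{Step} now applies with $b\le e(p)$, and the sum of $\delta^{e(p)}$ over the tree is $O(n^{e(p)})$. As $e(p)\ge1$, this also pays for the $O(\delta)$ time spent on freezing in each state. Each leaf takes $\log^{O(1)}n$ time by Lemma~\ref{ILP}.\qed
\end{proof}

\paragraph{Two-variable patterns.}
Let $X=\{x,y\}$. If $x$ occurs at least twice, counting reversed occurrences, then $G_{\{x\}}$ has two vertices and an edge, so $d_{\{x\}}\le1$. Also, $e_X=0$. Hence $e(p)=1$ when both variables are repeated. The next lemma covers the other patterns and completes the proof of Theorem~\ref{Detect}.

\begin{lemma}
If $p=p_1yp_2$, where $p_1$ and $p_2$ contain only the variable $x$, then an instance of $p$ can be detected in $O(n\log^2 n)$ time.
\end{lemma}
\begin{proof}
Write $p_i(w)$ for the result of substituting $w$ for $x$ in $p_i$. Call $w$ \emph{valid} if the first occurrence of $p_1(w)$ in $t$ precedes the last occurrence of $p_2(w)$, with at least one letter between them. There is an instance iff some non-empty $w$ is valid. If $w$ is a fragment of $T$, then $p_i(w)$ is a concatenation of $O(1)$ fragments. We find its range in the suffix array of $t$ by binary search with $\lcp$ queries, and its first and last occurrences by range minimum and maximum queries. So validity is tested in $O(\log n)$ time. It remains to list $O(n\log n)$ fragments that include a valid string if there is one.

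\emph{The case when $p_1$ or $p_2$ has two occurrences of the variable.}
After exchanging $x$ and $\lvec{x}$ if necessary, $p$ contains $xsx$ or $xs\lvec{x}$ for a terminal string $s$. We list all $w$ for which this factor occurs in $t$. There are $O(n)$ fragments shorter than $8$. Otherwise $w=T[i..i+\ell)$ with $8\delta\le\ell<16\delta$ for a power of two $\delta$. The two heads read from $\varphi_1=i$ and from $\varphi_2=i+\ell+|s|$ or $\varphi_2=-(i+2\ell+|s|)$, respectively. The possible pairs $(\varphi_1,\varphi_2)$ are covered by $O(n/\delta)$ pairs of intervals of length $\delta$, and we apply Lemma~\ref{Anchor} to each.

A rigid system fixes $\ell$ or $i+\ell$, which leaves $O(\delta)$ fragments. In a periodic system, $w$ lies in a known run of period $\pi\le\delta$, so it is determined by $\ell$ and $i\bmod\pi$. For $xsx$, the congruence leaves $O(\delta/\pi)$ values of $\ell$. For $xs\lvec{x}$, it leaves at most two residues of $i$ for each $\ell$. In both cases there are $O(\delta)$ strings, and we list their leftmost occurrences in the run. This gives $O(n)$ candidates for each $\delta$.

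\emph{The case when $p_1$ and $p_2$ have at most one occurrence each.}
The \emph{guard} of an occurrence $x_j$ of the variable is the terminal string beyond its tail, read outwards: $s_{j+1}$ if $x_j=x$, and $\rev{s_j}$ if $x_j=\lvec{x}$. If $w$ is valid, then $w\gamma$ occurs in $T$ for each guard $\gamma$.

Suppose that there are two guards and neither is a prefix of the other. Let $\gamma_0$ be their longest common prefix. Then $w\gamma_0$ is followed in $T$ by two different letters, so it is the label of a branching node of the suffix tree of $T$. This gives $O(n)$ candidates.

Otherwise, all guards are prefixes of one guard $\gamma$. Let $w$ be valid, and let $w_0$ be its shortest non-empty prefix such that $w_0\gamma$ is a prefix of $w\gamma$. Then $w_0\gamma'$ is a prefix of $w\gamma'$ for every guard $\gamma'$. So each $p_i(w_0)$ is a substring of $p_i(w)$, and $w_0$ is valid. But $w_0$ extends from some position of $T$ to the next position where $\gamma$ occurs. Again there are $O(n)$ candidates.\qed
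\end{proof}

\newpage
\section*{Appendix}

\subsection*{To Section~\ref{SectPrelim}}

\paragraph{Optimality of the exponent.}
We let every bipartite component slide over a set of positions that contains no arithmetic progression.

\begin{proof}[of Theorem~\ref{Optimal}]
Choose $U$ for which $d=d_U$ is maximal. Substitute the letter $a$ for the variables outside $U$, and choose the strings $s_j\in a^*$ so that every gap becomes $a^r$. A gap has fewer than $r$ variable occurrences, so it contains a terminal $a$.

By Behrend's theorem~\cite{Behrend}, there is a set $A\subseteq[2..N)$ of $N^{1-o(1)}$ even numbers with no three-term arithmetic progression. Let $W=B_1\cdots B_N$, where $B_i=a^r$ for $i\in A$ and $B_i=b^r$ otherwise. For $i\in A$, write $W=W_i^-B_iW_i^+$. If $U=\emptyset$, we take $t=W$, which has an instance at each block $B_i$ with $i\in A$.

Otherwise, color each bipartite component $K$ of $G_U$ properly with $\pm1$, and choose $i_K\in A$ arbitrarily. For an end $\alpha\in K$, put $V_\alpha=W_{i_K}^+$ if its color is $+1$, and $V_\alpha=\rev{W_{i_K}^-}$ otherwise. In the other components, put $V_\alpha=b$. For a variable of $U$ with head $\alpha$ and tail $\beta$, substitute $V_\alpha\rev{V_\beta}$.

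Split the image of $p$ between the two parts of every such substitution. The segment around an inner gap faced by ends $\alpha$ and $\beta$ is $\rev{V_\alpha}a^rV_\beta$. This is $W$, $\rev{W}$, or $ba^rb$, independently of the numbers $i_K$. If the first gap belongs to a bipartite component, its segment is a suffix of $W$ or $\rev{W}$, and we extend it to that whole string. We treat the last gap symmetrically. The resulting text $t$ has length $n=\Theta(N)$ and does not depend on the numbers $i_K$.

So in both cases $t$ has $|A|^d=n^{d-o(1)}$ special instances. In each of them, every gap of a bipartite component $K$ occupies the block $B_{i_K}$ of its copy of $W$ or $\rev{W}$. Suppose that a piece with $D$ unknowns contains more than $2^D$ special instances. Two of the corresponding solutions are congruent modulo $2$, so their midpoint is an integer solution, and hence an instance. They have different indices $i_K\ne i'_K$ for some $K$. The positions of the cuts are affine in $\xi$, so in the midpoint a gap of $K$ occupies the block with index $(i_K+i'_K)/2\notin A$. This block contains no $a$, a contradiction. As $D=O(1)$, we need $n^{d-o(1)}$ pieces.\qed
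\end{proof}

If the letters $b$ in $W$ are replaced with pairwise distinct letters, then all runs of $t$ have exponent $O(r)$. So the exponent in Corollary~\ref{PowerFree} is optimal as well.

\paragraph{Five-variable patterns.}
It is conjectured that triangles in a graph with $m$ edges cannot be detected in $m^{1+o(1)}$ time~\cite{AVW}. Under this conjecture, the second part of Theorem~\ref{Detect} does not extend to five variables.

\begin{proposition}
There is a fixed five-variable pattern such that triangle detection in a graph with $m$ edges reduces in linear time to detecting this pattern in a text of length $O(m)$.
\end{proposition}
\begin{proof}
The terminals are the vertices, the letters $\diamond$ and $\$$, and three pairs of brackets. For $i=1,2,3$, let $E_i$ be the concatenation of the entries $[_i\,a\diamond b\,]_i$ over all ordered pairs $(a,b)$ of adjacent vertices. Put
\[
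 t=E_1\,\$\,E_2\,\$\,E_3,\qquad
 p=[_1\,x\diamond y\,]_1\;u\;[_2\,y\diamond z\,]_2\;v\;[_3\,z\diamond x\,]_3 .
\]
A triangle clearly gives an instance. In any instance, the substitution of each of $x,y,z$ occurs in two different strings $E_i$, so it contains no bracket. Hence each bracketed part of $p$ is mapped to a single entry, and $x,y,z$ are the vertices of a triangle.\qed
\end{proof}

\end{document}
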